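\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\shY}{\mathcal Y}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\MF}{\operatorname{MF}}

\begin{document}
\title[The Mori fan in arbitrary genus]{The Mori fan of the Dolgachev--Nikulin--Voisin family in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal cones of the Mori fan of the Dolgachev--Nikulin--Voisin family have so far been counted only in degree $2$. We treat every degree $2d$. The main result is that the number of orbits of maximal cones grows exponentially: it lies between $4^{d-o(d)}$ and $8^{d+o(d)}$. We also bound the self-intersection numbers of the double curves linearly in $d$, which makes the enumeration a finite problem in each degree.
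\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Few compactifications of the moduli space $\mathcal F_{2d}$ of polarised $K3$ surfaces are both modular and explicit. Toroidal compactifications are given by lattice data, but carry no evident family. The stable pair compactifications of Alexeev and Engel \cite{AE} exist in all degrees, but their fans are hard to write down. For degree $2$ this was done by Alexeev, Engel and Thompson \cite{AET}.

Gross, Hacking, Keel and Siebert \cite{GHKS} proposed to extract a fan from the birational geometry of the mirror family. Near a cusp the mirror is a $K3$ surface over $\CC((t))$ with Picard lattice $U\oplus 2E_8(-1)\oplus\langle-2d\rangle$, called the Dolgachev--Nikulin--Voisin (DNV) family of degree $2d$. It has many projective Kulikov models $\shY$ over $S=\operatorname{Spec}\CC[[t]]$. Their nef cones are the maximal cones of the Mori fan $\MF(\shY/S)$, on which the birational group $\Bir(\shY/S)$ acts.

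Hulek and Liese \cite{HL} enumerated these cones for $d=1$. With the corrections of Dutour Sikiri\'c, Hulek and Lehn \cite{DHL}, there are $3398$ maximal cones in $579$ orbits. The explicit results of \cite{HLL} and \cite{HLe} also concern $d=1$. For $d>1$ the fan is infinite, and the quantity to determine is the number $N(d)$ of orbits of maximal cones. Its finiteness can be deduced from results of \cite{GHKS} recalled in \cite[\S3]{HL} and the cone theorem for $K3$ surfaces, but we know of no earlier upper bound. The models in $(-1)$-form are understood in all degrees. They correspond to triangulations of the sphere with valencies at most $6$ \cite{La}, and their number grows only polynomially \cite{Th,ES}.

Our aim is to find the order of growth of $N(d)$.

\begin{theorem}\label{main}
Let $d$ be square free and let $\shY\to S$ be a model of the DNV family of degree $2d$. The number $N(d)$ of orbits of maximal cones of $\MF(\shY/S)$ under $\Bir(\shY/S)$ satisfies
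\[
\frac1{4d}\binom{2d-2}{d-1}\ \le\ N(d)\ \le\ 8^d\,(2d)^{C\sqrt d},
\]
where $C$ is an absolute constant. The same bounds hold for the number of triangulations of $S^2$ which occur as the dual complex of a model.
\end{theorem}

This follows from Theorems \ref{upper} and \ref{lower}. We assume $d$ square free only because \cite{HL} sets up the Mori fan in that case. The bounds hold for the number of central fibres for every $d$.

We do not compute $N(d)$ exactly for any $d>1$, and we do not prove that $N(d)^{1/d}$ converges. The gap between $4$ and $8$ is tied to an open problem in the plane. Let $r(m)$ be the number of regular unimodular triangulations of the $m\times m$ lattice square, and put $\kappa=\limsup r(m)^{1/m^2}$. In Proposition \ref{kappa} we show
\[
\liminf N(d)^{1/d}\ge\kappa .
\]
The value of $\kappa$ is unknown. One has $\kappa\ge4$ by \cite{KZ} and $\kappa\le8$ by Anclin \cite{An}. An improvement to $6.86$ by Matou\v sek, Valtr and Welzl is reported in \cite{We}.

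An ingredient of the proof is the following bound, which holds for all projective type III degenerations.

\begin{theorem}\label{second}
Let $Y$ be a projective $d$-semistable $K3$ surface of type III with $2d$ triple points. Every smooth component $D$ of the preimage of the double locus in the normalisation satisfies $|D^2+1|\le3d+18$. For $d\ge3$ the value $D^2=1-d$ occurs on a primitive maximal surface.
\end{theorem}

This is contained in Theorems \ref{twist} and \ref{lower}. Together with Lemma \ref{types} and Proposition \ref{criterion} it describes the orbits in each degree: they are the primitive members of a finite list of decorated triangulations for which a finite system of linear equations and inequalities is solvable.

The paper is organised as follows. Section \ref{sec:models} recalls how orbits of cones correspond to decorated triangulations. Section \ref{sec:proj} treats projectivity and self-intersection numbers. In Section \ref{sec:affine} we regard the dual complex as an integral affine sphere with at most $24$ singular points, as in \cite{GHK,En}. A polarisation becomes a multivalued convex function, which we use to coarsen the triangulation and to control annuli.

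Section \ref{sec:count} contains the count. For the upper bound we cut the sphere along level curves of the graph distance, an idea from the planar separator theorem \cite{LT}. We then reveal the remaining edges at a cost of one bit each, as Anclin \cite{An} does in a lattice polygon. On the sphere this process can halt at closed geodesics, and projectivity is what allows us to restart it at no extra cost. Section \ref{sec:secondary} draws a consequence for the secondary fan.

The ground field is $\CC$, and all constants implied by $O(\cdot)$ are absolute.

\section{Models of the DNV family and decorated triangulations}\label{sec:models}

\subsection{Models and the Mori fan}
By a \emph{type III surface} we mean a $d$-semistable $K3$ surface $Y$ of type III in the sense of \cite[\S2.1]{HL}. Its dual complex $T$ is a triangulation of $S^2$, possibly with loops and multiple edges. If $Y$ has $2d$ triple points, then $T$ has $2d$ triangles, $3d$ edges and $d+2$ vertices.

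A vertex $v$ corresponds to a normalised component $V_v$, which is a smooth rational surface with an anticanonical cycle $D_v$. The components $D_h$ of $D_v$ correspond to the half-edges $h$ at $v$. We write $\bar h$ for the other half of the edge. Let
\[
L\subset\bigoplus_v\Pic(V_v)
\]
be the lattice of tuples which have equal degrees on $D_h$ and $D_{\bar h}$ for all $h$. The surface $Y$ is \emph{maximal} if $\Pic(Y)=L$.

Modifications of type I and II bring $Y$ into $(-1)$-form. The surface is \emph{primitive} if the dual complex of this form does not arise from another triangulation by dividing each triangle into $k^2>1$ triangles. This does not depend on the modifications chosen \cite{FS}. A \emph{model} of the DNV family of degree $2d$ is a projective Kulikov model $\shY\to S$ whose central fibre $Y$ is primitive and maximal, has $2d$ triple points, and satisfies $\Pic(\shY)=\Pic(Y)$.

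The maximal cones of $\MF(\shY/S)$ are the cones $f^*\Nef(\shY'/S)$, where $f\colon\shY\dashrightarrow\shY'$ is a birational map to another model. We use the following result from \cite[Proposition 2.13 and \S\S2.1, 3.2, 6.3]{HL}.

\begin{theorem}[Hulek--Liese]\label{bijection}
Let $d$ be square free. Sending $f^*\Nef(\shY'/S)$ to the central fibre of $\shY'$ induces a bijection between the $\Bir(\shY/S)$-orbits of maximal cones and the isomorphism classes of projective primitive maximal type III surfaces with $2d$ triple points.
\end{theorem}

From now on $d\ge1$ is arbitrary, and $N(d)$ is the number of these isomorphism classes.

\subsection{Decorated triangulations}
Let $(V,D)$ be an anticanonical pair, where $V$ has Picard number $\rho$ and $D$ has $k$ components. Put $a_h=-D_h^2$ if $k\ge2$, and $a_h=2-D^2$ if $k=1$. The \emph{charge}
\[
Q=12+\sum_h(a_h-3)=\rho+2-k
\]
is non-negative and vanishes exactly for toric pairs. It is unchanged by a corner blow-up, that is, the blow-up of a node of $D$. It increases by one under the blow-up of a smooth point of $D$. For these facts see \cite{Fr}.

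\begin{definition}
A \emph{decorated triangulation} of degree $2d$ is a triangulation $T$ of $S^2$ with $2d$ triangles, together with a deformation type of anticanonical pairs $(V_v,D_v)$ for each vertex $v$. The dual complex of $D_v$ is identified with the link of $v$, and we require the triple point formula $a_h+a_{\bar h}=2$ for all $h$.
\end{definition}

Summing over the vertices gives
\begin{equation}\label{sums}
\sum_vQ_v=24,\qquad\sum_v(\rho_v-1)=3d+18 .
\end{equation}
So the set $\Sigma$ of non-toric vertices is non-empty and has at most $24$ elements.

The surfaces obtained by gluing pairs of the given types form one locally trivial deformation class. It contains exactly one maximal type III surface $Y_T$, see \cite{FM,FS} and \cite[Lemma 2.11]{HL}. We call $T$ \emph{projective} or \emph{primitive} if $Y_T$ is. Thus $N(d)$ is the number of projective primitive decorated triangulations of degree $2d$, up to isomorphism.

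The next lemma makes the proof of \cite[Theorem 3.1]{Fr} quantitative.

\begin{lemma}\label{types}
A triangulation with $2d$ triangles and given numbers $a_h$ has at most $(2d)^{O(1)}$ decorations.
\end{lemma}
\begin{proof}
A toric pair is determined by the $a_h$. For $v\in\Sigma$ we contract $(-1)$-curves on $V_v$ until $\rho\le2$, by the following rule. If some boundary component is a $(-1)$-curve, contract the first one. Otherwise contract any $(-1)$-curve and note which boundary component it meets. Steps of the second kind lower the charge, so there are at most $(6d+1)^{24}$ possible lists of notes.

The list determines the numbers $a_h$ at each stage. By the classification of pairs with $\rho\le2$ \cite[\S2]{Fr}, there are boundedly many deformation types for the final pair. We recover $V_v$ by blowing up specified nodes and smooth points of specified components, and these points vary in connected families.
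\end{proof}

\begin{lemma}\label{hodge}
The intersection form on $L_\RR$ has at most one positive eigenvalue.
\end{lemma}
\begin{proof}
The classes $\xi_v=\sum_{h\text{ at }v}(D_h-D_{\bar h})$ lie in $L$ by the triple point formula, and they are orthogonal to $L$. The entry of $\sum c_v\xi_v$ at $v$ is $\sum_h(c_v-c_{v(h)})D_h$, where $v(h)$ is the other end of the edge. If this vanishes at a vertex where $c$ is maximal, then $c$ is maximal at all its neighbours. Hence the only relation is $\sum\xi_v=0$, and $L$ is orthogonal to an isotropic subspace of dimension $d+1$. The form on $\bigoplus\Pic(V_v)$ is non-degenerate with $d+2$ positive eigenvalues, and the claim follows.
\end{proof}

\section{Projective models}\label{sec:proj}

\subsection{A projectivity criterion}
\begin{definition}
A \emph{quasi-polarisation} of a decorated triangulation consists of pairs $(V_v,D_v)$ of the given types and nef and big classes $A_v\in\Pic(V_v)_\RR$ whose degrees $\ell_h=A_v.D_h$ satisfy $\ell_h=\ell_{\bar h}$. It is a \emph{polarisation} if all $A_v$ are ample.
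\end{definition}

\begin{proposition}\label{criterion}
Let $V_v$ be the normalised components of $Y_T$, and let $\mathcal A_v$ be the cone of vectors $(A.D_h)_h$ with $A\in\Pic(V_v)_\RR$ ample. Then $T$ is projective if and only if some real function on the edges lies in $\mathcal A_v$ at every vertex $v$. If $D_v$ is negative semidefinite, then $\mathcal A_v$ is the open positive orthant. Otherwise it is the relative interior of a rational polyhedral cone.
\end{proposition}
\begin{proof}
A line bundle is ample if its pullback to the normalisation is, and ampleness is an open condition in $L_\RR$. Since $\Pic(Y_T)=L$, this gives the first claim. The last claim holds because the cone of curves of $V_v$ is then rational polyhedral \cite[Lemma 6.9]{GHK}.

Let $D_v$ be negative semidefinite, let $A$ be ample, and let numbers $\ell_h>0$ be given. In the definite case scale $A$ so that $A.D_h>\ell_h$ for all $h$. The equations $(A+\sum x_jD_j).D_h=\ell_h$ then have a solution with all $x_j\ge0$. In the remaining case the radical is spanned by a divisor $F=\sum m_hD_h$ with all $m_h>0$. Scale $A$ so that $A.F=\sum m_h\ell_h$. The equations are again solvable, and adding a multiple of $F$ makes all $x_j\ge0$. In both cases $A+\sum x_jD_j$ is ample by the Nakai--Moishezon criterion.
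\end{proof}

\subsection{Self-intersection numbers}
\begin{lemma}\label{sections}
Let $(V,D)$ be an anticanonical pair of Picard number $\rho$, and let $A$ be nef and big.
\begin{itemize}
\item[(i)] If $D$ is reducible and has a component $C'$ with $C'^2\ge3$, then $A.C'>A.C$ for every other component $C$.
\item[(ii)] If $a_h\ge\rho+1$, then $D$ is reducible and has a component $C'$ with $C'^2\ge a_h-\rho+2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Riemann--Roch, $h^0(K_V+2C')\ge C'^2-1\ge2$. The class $A$ is positive on the moving part of this system by the Hodge index theorem. Since $K_V+2C'\sim C'-(D-C')$, we get $A.C'>A.(D-C')\ge A.C$.

(ii) An irreducible boundary has $a_h=\rho-8$, so $D$ is reducible. Contract $\rho-2$ curves in turn to reach a Hirzebruch surface. A contraction lowers $a_h$ by at most $1$, or by $2$ if it makes the boundary irreducible. The formula just given excludes the latter. So the inequality $a_h\ge\rho+1$ persists, and $C=D_h$ maps to the negative section.

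The image of $D$ has degree $2$ on a fibre, so it contains a second section. Let $C'$ be its strict transform. The difference of the two sections has square $0$, and each blow-up lowers this square by at most $1$. Hence $C'^2-a_h\ge(C'-C)^2\ge2-\rho$.
\end{proof}

\begin{theorem}\label{twist}
In a quasi-polarised decorated triangulation of degree $2d$, every half-edge satisfies $|a_h-1|\le3d+18$.
\end{theorem}
\begin{proof}
By the triple point formula it suffices to show $a_h\le3d+19$. We construct half-edges $h_0=h,h_1,\dots$ at vertices $v_0,v_1,\dots$. If $a_{h_i}\le\rho_{v_i}$ we stop. Otherwise let $h_i'$ be the half-edge of the curve $C'$ given by Lemma \ref{sections}(ii), and let $h_{i+1}$ be the other half of that edge. Then
\[
a_{h_{i+1}}\ge a_{h_i}-\rho_{v_i}+4\ge5,\qquad \ell_{h_{i+1}}>\ell_{h_i}.
\]
Suppose $v_j=v_i$ for some $j>i$. We have $h_j\ne h_i'$, because $a_{h_i'}<0$. So Lemma \ref{sections}(i) gives $\ell_{h_j}<\ell_{h_i'}=\ell_{h_{i+1}}$, a contradiction. Hence the vertices are distinct, and the sequence stops at some $h_n$. By \eqref{sums},
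\[
a_h\le\rho_{v_n}+\sum_{i<n}(\rho_{v_i}-4)\le1+\sum_v(\rho_v-1)=3d+19.\qedhere
\]
\end{proof}

\section{The integral affine sphere}\label{sec:affine}

\subsection{Potentials}
We recall a construction from \cite{GHK,En}. Let $T$ be a decorated triangulation. Identify each triangle with a unimodular lattice triangle, that is, one of area $1/2$. Let $n_h$ be the primitive vector along a half-edge $h$, and let $n_\pm$ be those along the two neighbouring half-edges. Glue the triangles so that
\[
n_-+n_+=a_hn_h .
\]
By the triple point formula both halves of an edge give the same rule. The resulting integral affine structure extends over exactly the toric vertices. We obtain a sphere $B$ with singular set $\Sigma$, whose lattice points are the vertices of $T$. Angles on $B$ are not defined, but it makes sense to compare an angle with $\pi$.

The \emph{kink} of a piecewise affine function along an edge is its change of slope, measured in lattice units. Suppose the function vanishes at $v$ and has slopes $x_j$ along the half-edges at $v$. Then its kink along $h$ is
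\begin{equation}\label{kink}
x_-+x_+-a_hx_h=\Big(\sum x_jD_j\Big).D_h .
\end{equation}

For the rest of this section we fix a polarisation of $T$. Its \emph{potential} $\varphi$ is the multivalued function on $B\setminus\Sigma$ which is affine on the triangles of $T$ and has kinks $\ell_h$. It exists locally, since $\sum\ell_hn_h=0$ at toric vertices, and its branches differ by affine functions. Convexity of such functions is meant locally on $B\setminus\Sigma$. We call a convex function \emph{strict} at $v\notin\Sigma$ if some affine function agrees with it at $v$ and is smaller in a punctured neighbourhood. The potential is strict at every non-singular lattice point.

A \emph{lattice triangulation} of $B$ is a decomposition into straight lattice triangles whose vertex set contains $\Sigma$. Each one has a unimodular refinement. A unimodular triangulation $T'$ of $B$ inherits a decoration $(V_v',D_v')$. Indeed, the fans of $T$ and $T'$ at $v$ have a common smooth refinement, and this corresponds to sequences of corner blow-ups $V_v\leftarrow\widetilde V_v\to V_v'$.

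\begin{lemma}\label{raise}
Let $u\colon B\to\RR_{\ge0}$ be continuous and zero on $\Sigma$. Suppose that $\varphi+u$ is convex, and affine on the triangles of a unimodular triangulation $T'$. Then its kinks are the degrees of nef classes $A_v'$ on the surfaces $V_v'$. The class $A_v'$ is big if $v\in\Sigma$ or if $\varphi+u$ is strict at $v$. It is ample if all kinks at $v$ are positive.
\end{lemma}
\begin{proof}
For $v\notin\Sigma$ this is toric geometry. For $v\in\Sigma$ let $\pi\colon\widetilde V_v\to V_v$ be as above. Put $\widetilde A=\pi^*A_v+\sum x_jD_j$, where the $x_j\ge0$ are the slopes of $u$ along the rays of the refined fan. By \eqref{kink} the boundary degrees of $\widetilde A$ are the kinks of $\varphi+u$. They vanish on the rays which do not belong to $T'$, so $\widetilde A$ is the pullback of a class $A_v'$.

A curve $C$ outside the boundary has $\widetilde A.C\ge\pi^*A_v.C>0$. So $\widetilde A$ is nef, and $\widetilde A^2\ge\widetilde A.\pi^*A_v\ge A_v^2>0$. The last claim follows from the Nakai--Moishezon criterion.
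\end{proof}

A \emph{corner} of a graph in $B$ is a sector between two consecutive half-edges at a vertex. A \emph{face} is a component of the complement of the graph.

\begin{lemma}\label{four}
At each vertex of $T$ there is a non-empty set of at most four half-edges whose corners all have angle less than $\pi$.
\end{lemma}
\begin{proof}
The set of all half-edges has such corners. Take a minimal set $h_1,\dots,h_n$ with this property, in cyclic order, and suppose $n\ge5$. By minimality the sectors from $h_1$ to $h_3$ and from $h_3$ to $h_5$ have angle at least $\pi$. So they contain half-planes $H_1$ and $H_2$ which meet exactly in the ray $h_3$. After corner blow-ups their boundary rays belong to the fan.

Let $F_i=\sum x_jD_j$, where $x_j$ is the lattice height of $n_j$ over $\partial H_i$ if $n_j\in H_i$, and zero otherwise. By \eqref{kink}, $F_i$ has degree $1$ on the two boundary rays of $H_i$ and degree $0$ on all other rays. So $F_1$ and $F_2$ are linearly independent and $F_1^2=F_2^2=F_1.F_2=0$. This contradicts the Hodge index theorem.
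\end{proof}

\subsection{Coarsening}
Call a subgraph $K\subset T$ a \emph{frame} if it contains an edge at each point of $\Sigma$ and all its corners at $\Sigma$ have angle less than $\pi$. The next proposition removes all vertices outside a frame.

\begin{proposition}\label{coarse}
Let $K$ be a frame. Then $B$ has a decomposition into convex lattice polygons which has the same vertices as $K$, contains the edges of $K$, and is refined by a quasi-polarised unimodular triangulation.
\end{proposition}
\begin{proof}
Call $\psi=\varphi+u$ \emph{admissible} if $u\ge0$ is continuous and vanishes on $K$, and $\psi$ is convex and affine on the triangles of some lattice triangulation. For example, $\varphi$ is admissible. Let $W(\psi)$ consist of $\Sigma$ and the points where $\psi$ is strict.

\emph{Step 1. The domains of linearity of an admissible $\psi$ are convex lattice polygons with vertex set $W(\psi)$.}
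Let $\Gamma$ be the union of the edges with positive kink. Since $\psi\ge\varphi$ with equality on $K$, the edges of $K$ lie in $\Gamma$ and its vertices lie in $W(\psi)$. All corners of $\Gamma$ at $W(\psi)$ have angle less than $\pi$. Near any other of its points $\Gamma$ is a straight line.

Every component of $\Gamma$ meets $W(\psi)$. Otherwise it would be a closed straight line along which $\psi$ is affine. Along this line $u$ would be concave and periodic, hence constant. But $\varphi$ is not affine along a line through a lattice point.

Suppose that $\Gamma$ has two components $\Gamma_1,\Gamma_2$. Apply Lemma \ref{raise} to a unimodular triangulation $T'$ on whose triangles $\psi$ is affine. For $i=1,2$ take the tuple with entries $A_v'$ for $v\in\Gamma_i$ and $0$ elsewhere. These tuples lie in the space $L_\RR$ of $T'$, are orthogonal, and have positive squares. This contradicts Lemma \ref{hodge}.

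So $\Gamma$ is connected and its faces are discs. An immersed disc in $\RR^2$ with locally convex boundary is embedded and convex, which proves Step 1.

\emph{Step 2. For some admissible $\psi$, the set $W(\psi)$ is the vertex set of $K$.}
Consider pairs $(\psi,T_0)$, where $\psi$ is admissible and affine on the triangles of the lattice triangulation $T_0$. Let $\chi$ be the function which is affine on these triangles, is $0$ at the vertices of $K$, and is $1$ at the other vertices of $T_0$. Choose a pair with the fewest vertices, and subject to this with the least value of the integer $6\int_B\chi$. We must show that $\chi=0$.

If $\chi\ne0$, then $\chi$ is not constant and attains its maximum only outside $\Sigma$. So it is not convex, and has a negative kink. Let $t\ge0$ be maximal such that $\psi_t=\psi+t\chi$ is convex. Then $\psi_t$ is admissible. By the choice of $t$ there is an edge $e$ along which $\psi_t$ has kink zero and $\chi$ has negative kink.

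By Step 1 and minimality, the vertex set of $T_0$ is $W(\psi_t)$. So $e$ is a diagonal of a convex polygon which is triangulated by diagonals, and its two triangles form a strictly convex quadrilateral. Replacing $e$ by the other diagonal keeps $\psi_t$ affine on all triangles and lowers $\int\chi$. This is a contradiction.

\emph{Step 3. The refinement.}
Take $\psi$ as in Step 2. On each of its polygons, let $\varphi_1$ be the largest convex function which agrees with $\varphi$ at the lattice points. It is affine on the triangles of a unimodular triangulation of the polygon. These triangulations form a triangulation $T'$ of $B$, and the differences $\varphi_1-\varphi\ge0$ glue to a continuous function.

The function $\psi$ has positive kinks along the sides of the polygons. Hence $(1-\varepsilon)\psi+\varepsilon\varphi_1$ is convex for small $\varepsilon>0$. It is at least $(1-\varepsilon)\psi+\varepsilon\varphi$, with equality at the lattice points, so it is strict at all non-singular lattice points. By Lemma \ref{raise} it defines a quasi-polarisation of $T'$.
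\end{proof}

\begin{corollary}\label{frames}
Up to isomorphism, at most $(2d)^{O(n)}$ pairs $(B,K)$ arise from a polarised triangulation of degree $2d$ and a frame with at most $n$ vertices. Here $B$ carries only its affine structure.
\end{corollary}
\begin{proof}
We may assume $n\le d+2$. By Euler's formula the polygons of Proposition \ref{coarse} have fewer than $6n$ sides in total. Each polygon has area at most $d$. If we put one of its unimodular triangles in standard position, then its vertices have coordinates of absolute value at most $2d$. So there are $(2d)^{O(n)}$ choices for the polygons, the pairing of their sides, and the set of edges of $K$.

It remains to specify the affine structure along each glued side. Let $T'$ be the quasi-polarised refinement. It suffices to give the two triangles of $T'$ next to the first unit segment of the side, and the number $a_h$ of this segment. Each polygon has $O(d)$ lattice points, and $a_h=O(d)$ by Theorem \ref{twist}.
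\end{proof}

\subsection{Annuli}
Let $Z\subset B\setminus\Sigma$ be an open annulus. Choose a generator of $\pi_1(Z)$, orient all essential curves accordingly, and let $g\in\operatorname{SL}_2(\ZZ)\ltimes\ZZ^2$ be its holonomy. Call $g$ \emph{hyperbolic} if its linear part has trace greater than $2$. In that case we take its fixed point as the origin and put
\[
I(\gamma)=\frac12\oint_\gamma(x\,dy-y\,dx)
\]
for an essential closed curve $\gamma$. By Stokes' theorem, the values of $I$ on two disjoint simple curves differ by the area between them. So $I$ is monotone along $Z$.

\begin{lemma}\label{annulus}
Let $F$ be a face of a subgraph of $T$. Suppose that $F$ is an essential annulus in $Z$ with closure in $Z$, and that all its corners have angle at least $\pi$. Then one of the following holds.
\begin{itemize}
\item[(i)] The holonomy is hyperbolic, and $I$ has opposite signs on the two boundary curves of $F$.
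\item[(ii)] In suitable coordinates $g(x,y)=(x+ky+w,y)$ with $w>0$, and $F=(\RR\times(0,H))/g$.
\end{itemize}
\end{lemma}
\begin{proof}
One boundary curve $\gamma_+$ turns only left, and the other curve $\gamma_-$ turns only right. Follow the tangent direction of a developed curve in the universal cover $\RR$ of the circle of directions. After one period it has changed by a lift $\tilde g$ of the action of $g$ on directions. The lift is the same for both curves, because they are isotopic after their corners are rounded.

Thus $\tilde g\theta\ge\theta$ for the directions $\theta$ of $\gamma_+$, and $\tilde g\theta\le\theta$ for those of $\gamma_-$. Equality holds exactly when the curve is straight. In particular $\tilde g$ has a fixed point, so $g$ is hyperbolic or has unipotent linear part. If one of the curves is not straight, then all its directions lie strictly between two consecutive fixed points of $\tilde g$.

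Let $g$ be hyperbolic. Neither curve is straight, since $1$ is not an eigenvalue. Choose real coordinates, compatible with the area form, in which $g(x,y)=(\lambda x,y/\lambda)$ with $\lambda>1$ and the directions of $\gamma_+$ increase towards the positive $x$-axis. Along $\gamma_+$ the coordinate $x$ increases and $y$ decreases. Comparing a point with its image under $g$ gives $x>0$ and $y>0$. Hence $I(\gamma_+)<0$. The same argument for the reverse of $\gamma_-$ gives $I(\gamma_-)>0$.

Let the linear part be unipotent. Then $\tilde g\theta-\theta$ does not change sign, so one of the curves is straight. Taking it as the line $y=0$ puts $g$ in the stated form. If $k=0$, then $\tilde g$ is the identity and the other curve is straight too. If $k\ne0$ and the other curve were not straight, then $y$ would be strictly monotone along it, although $y\circ g=y$.

So $y$ is a submersion on the completion of $F$, constant on each boundary curve. Its level sets are therefore closed curves, and each develops onto a whole horizontal line. This gives (ii).
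\end{proof}

We use two standard facts on a smooth subdivision of a strictly convex rational cone in the plane. It contains the rays of the minimal resolution of the cone. If the cone is spanned by a lattice basis $p,q$ and the subdivision is not trivial, then it contains the ray through $p+q$.

In case (ii) with $k=0$, the potential is a convex function on $\RR\times[0,H]$ satisfying
\begin{equation}\label{period}
\varphi(x+w,y)=\varphi(x,y)+\alpha x+\beta y+\gamma .
\end{equation}
We have $\alpha>0$, because $\varphi$ is strict at lattice points. The ratio $\beta/\alpha$ is unchanged by translations and by $(x,y)\mapsto(-x,-y)$.

\begin{lemma}\label{row}
In this situation put $m=\lfloor-\beta/\alpha\rfloor$. Then $T$ has $2w$ edges in $F$ joining $y=0$ to $y=1$, and this set of edges belongs to a list of at most $4^w$ sets which depends only on $w$ and $m$. The triangle of $T$ above $[0,1]\times\{0\}$ has apex $(j,1)$ with $|j-m|\le w$.
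\end{lemma}
\begin{proof}
Let $(j_i,1)$ be the apex of the triangle above $[i,i+1]\times\{0\}$. Then $j_{i-1}\le j_i$ and $j_{i+w}=j_i+w$. By the first fact above, $(i,0)$ is joined to $(j,1)$ whenever $j_{i-1}\le j\le j_i$. These pairs $(i,j)$ form a periodic lattice path with $2w$ steps in each period. Along the path the \emph{height} $j-i$ changes by $\pm1$ at each step.

For $y=0,1$ put $\varphi^*_y(\xi)=\max_{x\in\ZZ}(\xi x-\varphi(x,y))$, and let $X_y(\xi)$ be the point where the maximum is attained. It is unique for almost all $\xi$, is non-decreasing in $\xi$, and is the derivative of $\varphi_y^*$. Put $\sigma_i=\varphi(i+1,0)-\varphi(i,0)$. Since $\varphi$ is convex and bends along every edge, $X_1(\sigma_i)=j_i$. For $\sigma_{i-1}<\xi<\sigma_i$ we have $X_0(\xi)=i$, so $(X_0(\xi),X_1(\xi))$ lies on the path.

Equation \eqref{period} gives $\varphi^*_y(\alpha)-\varphi_y^*(0)=\alpha w-\beta y-\gamma$. Therefore
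\[
\frac1\alpha\int_0^\alpha\big(X_1(\xi)-X_0(\xi)\big)\,d\xi=-\frac\beta\alpha .
\]
So the path attains the height $m$. In particular $|j_0-m|\le w$.

Read the heights over one period, starting at $(0,j_0)$, and subtract $j_0$. This gives a walk of length $2w$ from $0$ to $0$ which visits the level $l=m-j_0$. The walk and $l$ determine the path. By the reflection principle there are $\sum_l\binom{2w}{w+l}=4^w$ such pairs.
\end{proof}

\section{Counting models}\label{sec:count}

\subsection{The upper bound}
We first choose a small frame whose faces are discs and annuli.

\begin{construction}\label{cuts}
Let $T$ be polarised, fix $o\in\Sigma$, and put $s=\lceil\sqrt d\,\rceil$. Extend the graph distance from $o$ affinely over the triangles. Its level set at $j+\frac12$, for $j\in\ZZ$, is a disjoint union of simple closed curves. Each edge meets at most one of these level sets. So we can choose a residue class modulo $s$ such that the level sets with $j$ in this class meet at most $3\sqrt d$ edges in total.

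A component of a chosen level set is a \emph{cut} if it has points of $\Sigma$ on both sides. The cuts divide $B$ into \emph{regions}. A region is \emph{plain} if it is an annulus without points of $\Sigma$. The regions are the nodes of a tree whose leaves all meet $\Sigma$. Since $|\Sigma|\le24$, the regions which are not plain have $O(1)$ boundary cuts in total. The plain regions, with the cuts between them, form $O(1)$ annuli, which we call \emph{tubes}.

In a tube with hyperbolic holonomy there is at most one region on whose boundary cuts $I$ has opposite signs. We call such regions \emph{special}, together with all regions which are not plain.

Let $K$ consist of the following edges.
\begin{itemize}
\item[(a)] The sides of all triangles which meet a cut, and of one triangle at $o$.
\item[(b)] The edges given by Lemma \ref{four} at each point of $\Sigma$.
\item[(c)] For each special region $R$, certain paths. One starts at each point of $\Sigma\cap R$. For each boundary cut of $R$ which does not separate $R$ from $o$, one starts at the lower end of an edge crossing that cut. Each path follows a shortest route to $o$, and stops on reaching $o$ or after crossing a chosen level set.
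\end{itemize}
The paths have at most $s$ edges each. So $K$ is a frame with $O(\sqrt d)$ vertices.
\end{construction}

\begin{lemma}\label{faces}
Every face of $K$ is a disc, or an essential annulus whose closure lies in a region which is not special. Each region contains at most one such annulus.
\end{lemma}
\begin{proof}
Suppose that a path from (c) does not reach $o$. The full route to $o$ crosses the level curve at which the path stops exactly once. So this curve separates $o$ from the starting point, and hence from a point of $\Sigma$. It is therefore a cut, namely the boundary cut which separates $R$ from $o$. Thus $\partial R\cup(K\cap R)$ is connected for special $R$. For any other region it has at most two components, each containing a boundary cut.

A face whose closure meets a cut is a triangle. Any other face lies in a region $R$ and is a component of the complement of $\partial R\cup(K\cap R)$ in the sphere. The lemma follows.
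\end{proof}

\begin{proposition}\label{encode}
A given pair $(B,K)$ arises by Construction \ref{cuts} from at most $8^d(2d)^{O(\sqrt d)}$ triangulations $T$ of $B$.
\end{proposition}
\begin{proof}
We encode $T$ by a string of bits and a list of integers. Starting from $G=K$, we enlarge a subgraph $G\subset T$ by edges which have at least one end in $G$. So each face of $G$ is a disc or an essential annulus in an annular face of $K$. A face is \emph{finished} if it is a unimodular triangle. All choices below are made by fixed rules from $B$, $K$ and the moves made so far.

\emph{Case 1. Some unfinished face has a corner of angle less than $\pi$.}
Let $p,q$ be the primitive vectors along its sides. If they are not a lattice basis, then a ray of the minimal resolution is a new edge of $T$. If they are a basis, then either $p+q$ is an edge of $T$, or the corner belongs to a triangle of $T$. In the latter case the third side of the triangle is not in $G$, since the face is unfinished. So there are at most two candidates for a new edge. We record one bit and add one edge.

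\emph{Case 2. There are unfinished faces, but none has such a corner.}
An immersed polygonal disc has a corner of angle less than $\pi$, at the maximum of a generic linear function. So all unfinished faces are annuli. They lie in regions which are not special. Since $I$ is monotone along a tube, this excludes case (i) of Lemma \ref{annulus}.

By (a) there is a finished face. So we can choose an edge $e$ between a finished face and an unfinished face $F$. Take coordinates as in Lemma \ref{annulus}(ii), reversing the generator if necessary, such that $e=[0,1]\times\{0\}$. Let $h$ be the half of $e$ at the origin.

\emph{Case 2a: $k\ne0$.} We record the integer $a_h$, which is $O(d)$ by Theorem \ref{twist}. It determines the triangle above $e$, and we add the sides of that triangle.

This case occurs $O(\sqrt d)$ times. Indeed, $e$ now has finished faces on both sides, so the closed line through $e$ is never used again. The lines used in one tube are closed level curves of the function $y$ on that tube. Two of them bound an annulus without critical points of $y$, so their levels differ. The line at level $y$ has $|w+ky|$ edges, so each length occurs at most twice. As $T$ has $3d$ edges, each of the $O(1)$ tubes contains $O(\sqrt d)$ such lines.

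\emph{Case 2b: $k=0$.} Suppose first that this case has not yet occurred in the annular face of $K$ containing $F$. Normalise the coordinates so that the finished triangle has apex $(0,-1)$, and record the integer $m$ of Lemma \ref{row}. The triangle above $e$ has apex $(a_h,1)$, so $|m|\le|a_h|+w=O(d)$. On later occasions in the same face of $K$ we use coordinates which differ from these by a translation and a sign. Then $m$ is already known.

In either event, by Lemma \ref{row} we can record $2w$ bits and add $2w$ new edges.

The process ends with $G=T$, and the recorded data determine $T$. We have used at most one bit for each edge, hence at most $3d$ bits. The graph $K$ has $O(\sqrt d)$ annular faces, so we have recorded $O(\sqrt d)$ integers, each of size $O(d)$.
\end{proof}

\begin{theorem}\label{upper}
Up to isomorphism, at most $8^d(2d)^{O(\sqrt d)}$ decorated triangulations of degree $2d$ admit a polarisation. In particular this number bounds $N(d)$.
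\end{theorem}
\begin{proof}
By Corollary \ref{frames} there are $(2d)^{O(\sqrt d)}$ possibilities for $(B,K)$. Proposition \ref{encode} bounds the number of triangulations for each of them. A triangulation of $B$ determines the numbers $a_h$, and Lemma \ref{types} bounds the number of decorations.
\end{proof}

\subsection{The lower bound}
Models exist in every degree, so the lower bound of Theorem \ref{main} is trivial for $d\le2$. We assume $d\ge3$.

\begin{construction}
Triangulate the cylinder $Z=(\RR\times[1,d])/\ZZ(1,0)$ by the lattice segments with directions $(1,0)$, $(0,1)$ and $(-1,1)$. Close each boundary loop with a \emph{cap}, that is, a triangle whose other two sides are glued to each other. This gives a triangulation $T_d$ of $S^2$ with $2d$ triangles and valencies
\[
1,5,6,\dots,6,5,1 .
\]
Decorate it with weak del Pezzo pairs of these degrees, so that all $a_h=1$, as in \cite[\S2.2]{HL}. The affine structure of $T_d$ on $Z$ is the standard one.
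\end{construction}

The surface $Y_{T_d}$ is in $(-1)$-form. It is primitive, because two adjacent vertices have valencies different from $6$.

\begin{proposition}\label{cylinder}
Let $0<\beta<\alpha$. Let $\psi$ be a convex function on $\RR\times[1,d]$ whose domains of linearity are unimodular triangles, and suppose
\[
\psi(x+1,y)=\psi(x,y)+\alpha x+\beta y+\gamma .
\]
Then these triangles and the two caps form a projective primitive decorated triangulation $T'$.
\end{proposition}
\begin{proof}
Let $\varphi$ be affine on the triangles of $T_d$ in $Z$, with values $\psi(x,y)-M(y-1)(d-y)$ at the lattice points, where $M\gg0$. Its kinks are $\alpha-\beta$ along the edges of direction $(0,1)$ and $\beta$ along those of direction $(-1,1)$. They are positive along the interior horizontal edges. Assign the degree $\alpha$ to the boundary loops and $\alpha/2$ to the inner edges of the caps.

These degrees define a polarisation of $T_d$. This is clear at the toric vertices and at those of valency one. The quintic del Pezzo surface has boundary $D_1+\dots+D_5$, and its cone of curves is generated by the ten lines $D_i$ and $D_{i-2}+D_{i+2}-D_i$. The class with boundary degrees $(\alpha,\alpha-\beta,\beta,\alpha,\alpha/2)$ is positive on all of them.

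The function $u=\psi-\varphi$ is periodic and vanishes on $\partial Z$. It is non-negative for $M\gg0$. Extend it by zero over the caps. Then $\varphi+u$ has positive kinks along all edges of $T'$, so Lemma \ref{raise} gives a polarisation of $T'$. The toric pairs are rigid, and so are the pairs obtained from the quintic by corner blow-ups and blow-downs. On a pair with irreducible boundary every positive degree comes from an ample class. So the polarisation exists on the components of $Y_{T'}$, and $T'$ is projective.

For primitivity we run Lawson's flip algorithm with the form $q=x^2+xy+y^2$, whose Delaunay triangulation is that of $T_d$. On any other unimodular triangulation of $Z$ the interpolant of $q$ has a negative kink. As $q$ is convex, the edge in question is a diagonal of a parallelogram. Flipping it lowers the integral over $Z$ of the interpolant minus $q$ by at least $1/6$, and this integral is non-negative. So finitely many flips lead from $T'$ to $T_d$. They are modifications of type II, and hence $T'$ is primitive.
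\end{proof}

\begin{theorem}\label{lower}
The projective primitive decorated triangulations of degree $2d$ have at least $\frac1{4d}\binom{2d-2}{d-1}$ pairwise non-isomorphic underlying triangulations. One of them has a half-edge with $a_h=d-1$ at a vertex of valency at least $3$.
\end{theorem}
\begin{proof}
Put $n=d-1$. Consider the shuffles of two sequences $s_1,\dots,s_n$ and $t_1,\dots,t_n$ in which each $s_i$ precedes $t_i$. Their number is the Catalan number $\frac1d\binom{2d-2}{d-1}$.

As is familiar from unit interval orders, each shuffle is realised by real numbers with $t_i=s_i+1$. To see this, realise it by arbitrary real numbers. Choose an increasing homeomorphism $f$ of $\RR$ with $f(s_i)=t_i$ and $f(x)>x$ for all $x$, and conjugate $f$ to $x\mapsto x+1$.

Give the lattice points of the strip the heights $\alpha x^2/2+xy+c(y)$, where $c(y+1)-c(y)=s_y$. On each rectangle $[x,x+1]\times[1,d]$ with $x\in\ZZ$, let $\psi$ be the lower convex hull of these heights. The slopes along the left and right sides are $s_y+x$ and $t_y+x$. So the domains of linearity are unimodular triangles. Read from the bottom, they have their vertical sides on the left or right according to the letters $s$ and $t$ of the shuffle. For $\alpha\gg0$ the kinks along the lines $x\in\ZZ$ are positive, and Proposition \ref{cylinder} applies with $\beta=1$.

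We can recover the shuffle from the abstract triangulation and the oriented loop of the lower cap. Cross the triangles of the rectangle in order. The next letter is $s$ exactly if the vertex opposite the edge just crossed has not yet been met, and the letter tells us which edge to cross next. There are two caps and two orientations, so each abstract triangulation comes from at most four shuffles.

For the shuffle $s_1\cdots s_nt_1\cdots t_n$, the half-edge from $(0,1)$ towards $(0,2)$ has neighbours $(1,0)$ and $(-1,d-1)$. So it has $a_h=d-1$.
\end{proof}

Theorems \ref{main} and \ref{second} are now proved. It remains to compare $N(d)$ with the planar problem. The patching of separated rectangles used for this is modelled on \cite[\S3]{KZ}.

\begin{proposition}\label{kappa}
We have $\liminf_{d\to\infty}N(d)^{1/d}\ge\kappa$.
\end{proposition}
\begin{proof}
Fix $m\ge1$ and put $p=m+2$ and $q=p(p+1)$. The forms $X=px+y$ and $X'=(p+1)x+y$ are lattice coordinates. Let $f$ be the piecewise affine interpolation of $t^2/2$ on $\ZZ$. The function
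\[
f(X/p)+f\big(X'/(p+1)\big)
\]
satisfies the equation of Proposition \ref{cylinder} with $\alpha=2$ and $\beta=\frac1p+\frac1{p+1}$. Its domains of linearity are $p\times(p+1)$ rectangles. Modulo $(1,0)$ they are indexed by $i\in\ZZ$, and on the $i$-th one $y$ ranges over $[(i-1)q,(i+1)q]$. So at least $d/q-3$ of them lie in $Z$.

The interior lattice points of each of these span an $m\times(m+1)$ rectangle. It has at least $r(m)$ regular unimodular triangulations, since regular triangulations extend over a further row \cite[\S3]{KZ}. Choose one for each rectangle. We perturb the heights of the lattice points of the strip four times, each time on a much smaller scale than before.

First lower the interior points of these rectangles by a constant. The small rectangles then become faces of the lower hull. Next add heights which induce the chosen triangulations. All lattice points still lie on the lower hull. Then add a positive multiple of $x^2+y^2$. Now all lattice points are vertices, so the faces are unimodular triangles and parallelograms.

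Finally add $\varepsilon xy+c(y)$ with generic $\varepsilon$ and $c$. This removes the parallelograms. Indeed, one with a horizontal side requires $\beta/\alpha\in\ZZ$. Any other has a unique top vertex and so imposes a non-trivial linear condition on $c$.

By Proposition \ref{cylinder} we obtain at least $r(m)^{d/q-3}$ projective primitive triangulations. A decorated triangulation and the oriented loop of a cap determine the triangulation of $Z$, by developing. So each isomorphism class occurs at most four times, and $\liminf N(d)^{1/d}\ge r(m)^{1/q}$. Now let $m\to\infty$.
\end{proof}

\section{The secondary fan}\label{sec:secondary}

Call two maximal cones of the Mori fan \emph{equivalent} if their models are linked by flops which contract no double curve. For $d=1$ the unions of the equivalence classes are the four maximal cones of the secondary fan, and they form two orbits \cite[\S8]{HL}. In large degree this coarsening still leaves exponentially many orbits.

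\begin{corollary}
For square free $d$, the number of $\Bir(\shY/S)$-orbits of equivalence classes of maximal cones satisfies both bounds of Theorem \ref{main}.
\end{corollary}
\begin{proof}
This number is at most $N(d)$. A flop which contracts no double curve is an isomorphism near the triple points \cite[\S6.1]{HL}, so it preserves the dual complex. The lower bound therefore follows from Theorem \ref{lower}.
\end{proof}

\end{document}
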